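\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbf{R}}
\newcommand{\cR}{\mathcal{R}}

\title[Semilinear damped wave equation]{Blow-up without smallness or sign conditions
for the one-dimensional semilinear wave equation with space-time dependent damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study $u_{tt}-u_{xx}+a(t,x)u_t=|u|^p$ with $p>1$, arbitrary data in $H^1\times L^2$,
and a coefficient $a\in L^1_tL^\infty_x$ of any size and sign.
We show that all nonzero multiples of a nonzero datum, with at most one exception,
lead to blow-up in finite time.
In the class $|a|\lesssim(1+t)^{-k}$, $k>1$, exceptions are absent if and only if $p\ge 9-4k$.
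Both results come from a rigidity theorem for global solutions.
For compactly supported data we also reach non-integrable damping of size $o(1/t)$.
\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the Cauchy problem
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
u_{tt}-u_{xx}+a(t,x)u_t=|u|^p,&t>0,\ x\in\R,\\
u(0,x)=u_0(x),\quad u_t(0,x)=u_1(x),&x\in\R,
\end{array}\right.
\end{equation}
for a real function $u$, where $1<p<\infty$ and $(u_0,u_1)\in H^1(\R)\times L^2(\R)$.
Our basic hypothesis is that $a$ is a Borel function with
\begin{equation}\label{A}
|a(t,x)|\le\alpha(t),\qquad \alpha\in L^1(0,\infty).
\end{equation}
We describe the global solutions of \eqref{eq}, and deduce blow-up results
which require no positivity of the data.

Let us recall what is known about the critical exponent of
$u_{tt}-\Delta u+au_t=|u|^p$ in $\R^n$, which separates small data blow-up
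from small data global existence.
It is $1+2/n$ for $a\equiv1$, by Todorova and Yordanov \cite{TY} and Zhang \cite{Z},
and also for $a=(1+t)^{-k}$ with $|k|<1$, by Lin, Nishihara and Zhai \cite{LNZ}.
For non-effective damping one expects the exponent of the undamped equation.
This is the Strauss exponent if $n\ge2$ and $+\infty$ if $n=1$ (Kato \cite{K}).
Lai and Takamura \cite{LT} proved blow-up below this exponent for $a=\mu(1+t)^{-k}$, $k>1$,
and Wakasa and Yordanov \cite{WY} treated the critical power.
Nascimento and Palmieri \cite{NP} recently covered coefficients such as
$\mu/((e+t)\log(e+t))$.
For short-range coefficients $a(x)$, see \cite{LTu,ITW}.
In these works on non-effective damping, $a$ depends on only one of $t$ and $x$,
and the data satisfy sign conditions.

The closest earlier result is due to Wakasugi \cite{W}.
He assumed that $a\in C^2$ and
\begin{equation}\label{AW}
|\partial_t^i\partial_x^ja(t,x)|\le\delta(1+t)^{-k-i}\qquad(i,j=0,1),
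\end{equation}
where $k>1$ and $\delta$ is small.
He constructed a positive solution $g$ of $g_{tt}-g_{xx}-(ag)_t=0$ close to $1$,
and proved that the solution of \eqref{eq} blows up, for every $p>1$, provided that
\begin{equation}\label{SW}
\liminf_{R\to\infty}\int_{-R}^R\bigl\{(ag-g_t)(0,x)u_0(x)+g(0,x)u_1(x)\bigr\}dx>0.
\end{equation}
He also suggested that $\delta$ need not be small.
We remove the smallness and all the regularity in \eqref{AW},
and we find exactly when \eqref{SW} can be dropped.

As in \cite{W}, we work along characteristics. Set
$$
D_\pm=\partial_t\pm\partial_x,\qquad w_\pm=-D_\mp u,\qquad
w=\tfrac12(w_++w_-)=-u_t,\qquad f=|u|^p.
$$
The equation then reads
\begin{equation}\label{sys}
D_\pm w_\pm=-(f+aw).
\end{equation}
In \cite{W} the linear adjoint equation is integrated from $t=\infty$.
We show that the nonlinear system \eqref{sys} can itself be integrated from $t=\infty$,
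because a global solution emits no radiation.
This forces a nonzero global solution to be close to the solution $\kappa t^{-m}$
of $u''=u^p$, where
$$
m=\frac2{p-1},\qquad \kappa=\{m(m+1)\}^{1/(p-1)}.
$$

By a solution on $[0,T)$ we mean an element of
$X(T)=C([0,T);H^1(\R))\cap C^1([0,T);L^2(\R))$
which has the prescribed data and satisfies the equation in distributions.
It is global if $T=\infty$.
Since $u\mapsto|u|^p$ is Lipschitz from bounded subsets of $H^1(\R)$ to $L^2(\R)$,
the energy inequality and the contraction principle give the following standard fact.

\begin{proposition}\label{local}
Let $|a|$ be bounded by a locally integrable function of $t\in[0,\infty)$.
Then \eqref{eq} has a unique maximal solution $u\in X(T^*)$.
Uniqueness also holds backward in time, and the propagation speed is at most one.
If $T^*<\infty$, then $\|(u,u_t)(t)\|_{H^1\times L^2}\to\infty$ as $t\to T^*$.
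\end{proposition}

We say that $u$ blows up when $T^*<\infty$. Under \eqref{A} we put
$$
\beta(t)=\int_t^\infty\alpha(s)\,ds,\qquad \Lambda(r)=1+\int_0^r\beta(t)\,dt.
$$
The key to the paper is a rigidity theorem.

\begin{theorem}\label{rigid}
There are $\delta_0,C>0$, depending only on $p$, with the following property.
Assume \eqref{A}, and take $T_0\ge0$ so large that $\beta(T_0)\le\delta_0$.

{\rm(i)} Every global solution $u\not\equiv0$ has the form $u=\kappa V^{-m}$ on
$[T_0,\infty)\times\R$, where $V$ is a positive Lipschitz function and
$$
|V_t-1|+|V_x|\le C\beta(t)\quad\text{a.e.}
$$

{\rm(ii)} Two global solutions which agree at one point of $[T_0,\infty)\times\R$ are identical.
\end{theorem}

Thus a global solution is determined by the single number $u(T_0,0)$.

To formulate \eqref{SW} for rough coefficients, let $(g_+,g_-)$ be the bounded solution of
\begin{equation}\label{adj}
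g_\pm(t,x)=1-\int_t^\infty(ag)(s,x\pm(s-t))\,ds,\qquad g=\tfrac12(g_++g_-).
\end{equation}
By iteration it exists, is unique, and satisfies $|g_\pm-1|\le e^{\beta(t)}-1$.
In particular $g\ge0$ if $\beta(0)\le\log2$. We write
$$
\gamma=\tfrac12(g_+-g_-),\qquad
J_R=\int_{-R}^R\{g(0,x)u_1(x)-\gamma(0,x)u_0'(x)\}\,dx.
$$
The next two theorems are our main results.

\begin{theorem}\label{main}
Let $1<p<\infty$, assume \eqref{A}, and let $(u_0,u_1)\in H^1(\R)\times L^2(\R)$ be nonzero.

{\rm(i)} The solution with data $\varepsilon(u_0,u_1)$ blows up for every
$\varepsilon\in\R\setminus\{0\}$, with at most one exception.

{\rm(ii)} The solution with data $(u_0,u_1)$ blows up if any one of the following holds:
\begin{itemize}
\item[(a)] $\int_0^\infty\Lambda(r)^{-4/(p-1)}dr=\infty$, which is always true for $p\ge5$;
\item[(b)] $a$ is independent of $x$, or periodic in $x$;
\item[(c)] $\liminf_{|x|\to\infty}|x|^{2/(p-1)}u_0(x)<+\infty$;
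\item[(d)] $g\ge0$ and $\limsup_{R\to\infty}J_R\ge0$.
\end{itemize}
\end{theorem}

It is natural to ask whether every nonzero solution blows up.
This is false even under \eqref{AW}, and the threshold is explicit.

\begin{theorem}\label{sharp}
Let $k>1$ and $1<p<\infty$.

{\rm(i)} If $p\ge9-4k$ and $|a(t,x)|\le K(1+t)^{-k}$ for some $K$,
then every nonzero solution of \eqref{eq} blows up.

{\rm(ii)} If $p<9-4k$, then for each $\delta>0$ there is a smooth $a>0$ satisfying \eqref{AW}
for which \eqref{eq} has a smooth positive global solution with
$\|(u_0,u_1)\|_{H^1\times L^2}\le\delta$.
\end{theorem}

\begin{remark}
Case {\rm(d)} contains the main theorem of \cite{W}, as we check at the end of Section 3.
Case {\rm(c)} puts no condition on $u_1$ and includes all compactly supported data.
For $k\ge2$, Theorem \ref{sharp} {\rm(i)} covers every $p>1$.
\end{remark}

For the undamped equation, blow-up of all nonzero compactly supported solutions
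goes back to John \cite{J}, who treated $n=3$ and $p<1+\sqrt2$.
For the one-dimensional problem with compactly supported data, see Zhou \cite{Zh}.
Theorem \ref{rigid} is related to the Liouville theorem of Merle and Zaag \cite{MZ}.
They classified the solutions of $u_{tt}-u_{xx}=|u|^{p-1}u$ in an infinite cone
under a scale-invariant bound.
We assume no such bound and do not use their theorem.
Estimates of the type $|u_t|\sim u^{(p+1)/2}$, as in Lemma \ref{pos} below,
were used near blow-up curves by Caffarelli and Friedman \cite{CF}.
Lemma \ref{mix} is Doeblin's minorization argument (see \cite{MT})
for a two-velocity process of the kind studied by Kac \cite{Kac}.
Our cut-off estimates follow the test function method of \cite{Z}.

For compactly supported data we can go beyond integrable damping.

\begin{theorem}\label{slow}
Let $a\in C^1([0,\infty)\times\R)$ satisfy $|a|+|a_t|+|a_x|\le K(1+t)^{-1}$ for some $K$, and put
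$$
\mu=\limsup_{t\to\infty}\ t\sup_{x\in\R}a(t,x).
$$
If $p>1$ and $(p-1)\mu<2$, then the solution of \eqref{eq} blows up
for all nonzero compactly supported data in $H^1(\R)\times L^2(\R)$.
\end{theorem}

\begin{remark}
Every $p>1$ is allowed when $\mu\le0$, in particular when $a=o(1/t)$ uniformly in $x$.
No positive $\mu$ has this property.
Indeed, for $a=\mu/(1+t)$ and all large $p$, D'Abbicco \cite[Theorem 1]{D}
obtained global solutions for $u_0=0$ and $u_1$ small in $L^1\cap L^2$.
We do not claim that the range $p<1+2/\mu$ is optimal for $\mu>0$.
\end{remark}

In Section 6 we determine the order of the lifespan for integrable data with $\lim J_R>0$.

We finish the introduction with notation.
We write $q=p/(p-1)$, and note that
$$
mp=m+2,\qquad p-\frac1m=1+\frac1m=\frac{p+1}2,\qquad 2q-2=\frac{2q}p=m.
$$
By the last identity, if a cut-off function $\psi$ is a $2q$-th power,
then its derivatives of order at most two are $O(\psi^{1/p})$.
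A $\pm$-characteristic is an integral curve of $D_\pm$.
The forward cone of $P=(t_0,x_0)$ is $\Gamma(P)=\{(t,x):|x-x_0|\le t-t_0\}$.
We set
$$
\|h\|_*=\sup_{y\in\R}\int_y^{y+1}|h(x)|\,dx,\qquad
\cR_\pm h(t,x)=\int_t^\infty h(s,x\pm(s-t))\,ds.
$$
If $h$ is nonnegative or integrable on $\Gamma(P)$, then
$\cR_\mp\cR_\pm h(P)=\frac12\iint_{\Gamma(P)}h$.
The letters $C,c$ stand for positive constants, and $A\sim B$ means $cB\le A\le CB$.

\section{Proof of Theorem \ref{rigid}}
By backward uniqueness and a translation in time, we may assume that $T_0=0$.
Thus $\beta(0)\le\delta_0$, where $\delta_0\le1/4$ will be decreased finitely many times.
Unless otherwise stated, the constants in this section depend only on $p$.
Those written $C_u$ may also depend on $u$.

Let $u$ be a global solution. By \eqref{sys}, for $0\le t\le\tau$ and a.e.\ $x$,
\begin{equation}\label{transport}
w_\pm(t,x)=w_\pm(\tau,x\pm(\tau-t))+\int_t^\tau(f+aw)(s,x\pm(s-t))\,ds.
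\end{equation}
We first show that the first term on the right disappears as $\tau\to\infty$.

\begin{lemma}\label{rad}
The quantities $\sup|u|$, $\sup_t\|w_\pm(t)\|_*$ and $\|\cR_\pm f(0)\|_*$ are finite,
and $w_\pm(\tau,\cdot\pm\tau)\to0$ in $L^1_{\rm loc}(\R)$ as $\tau\to\infty$.
Hence, for every $t$ and a.e.\ $x$,
\begin{equation}\label{back}
w_\pm=\cR_\pm(f+aw).
\end{equation}
\end{lemma}

\begin{proof}
For $L\ge1$ let $\chi(t)=(1-t/L)_+^{2q}$ and
$$
N=\max_\pm\sup_{t\ge0}\chi(t)\|w_\pm(t)\|_*,\qquad S=\max_\pm\|\cR_\pm(\chi f)(0)\|_*.
$$
Both are finite, since $u\in X(\infty)$.
As $\chi$ is nonincreasing, \eqref{transport} gives
\begin{equation}\label{NS}
N\le C_u+S+\beta(0)N.
\end{equation}
For $\phi\in C_0^1(\R)$ put $\Phi(t,x)=\phi(x\mp t)$, so that $D_\pm\Phi=0$.
Testing \eqref{sys} with $\chi\Phi$, we find
\begin{equation}\label{test}
\iint\chi\Phi f=\int\phi\,w_\pm(0,x)\,dx-\iint\chi\Phi aw+K_L,
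\end{equation}
where, because $w_\pm=-D_\mp u$,
\begin{equation}\label{KL}
K_L:=\iint\chi'\Phi w_\pm=\chi'(0)\int\phi u_0\,dx+\iint u\,D_\mp(\chi'\Phi).
\end{equation}
Choose $\phi(x)=(1-(x-y)^2/4)_+^{2q}$.
Then $|D_\mp(\chi'\Phi)|\le CL^{-1}(\chi\Phi)^{1/p}$, and the support of $\chi\Phi$ has area $4L$.
Young's inequality gives
$$
|K_L|\le C_u+\frac12\iint\chi\Phi f+CL^{1-q}.
$$
Taking the supremum over $y$ in \eqref{test}, we obtain $S\le C_u+C\beta(0)N$.
For small $\delta_0$, this and \eqref{NS} yield $N+S\le C_u$, uniformly in $L$.
Letting $L\to\infty$ proves the bounds on $w_\pm$ and $\cR_\pm f$.

It follows that the integral of $|u|$ over each parallelogram
$\{(t+s,x+y+s):0\le s,y\le1\}$ is at most $C_u$.
The bound on $\|D_+u\|_*$ then gives $\|u(t)\|_*\le C_u$,
and the bound on $\|u_x\|_*$ gives $|u|\le C_u$.

By \eqref{transport}, $w_\pm(\tau,\cdot\pm\tau)$ has a limit $\rho_\pm$ in $L^1_{\rm loc}$.
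Fix any $\phi\in C_0^1(\R)$.
Since $-\chi'$ is a probability density on $[0,\infty)$ bounded by $C/L$,
we have $K_L\to-\int\phi\rho_\pm\,dx$ as $L\to\infty$.
On the other hand, $f$ is integrable on the support of $\Phi$.
So \eqref{KL} and H\"older's inequality show that $K_L=O(L^{-1+1/q})\to0$.
Therefore $\rho_\pm=0$.
\end{proof}

\begin{lemma}\label{cone}
The function $U(P)=\frac12\iint_{\Gamma(P)}f$ is bounded,
$aw$ is integrable on each $\Gamma(P)$, and
\begin{equation}\label{rep}
u(P)=\frac12\iint_{\Gamma(P)}(f+aw),\qquad \frac23U\le u\le\frac43U.
\end{equation}
\end{lemma}

\begin{proof}
Fix $P$ and $L>0$.
By a band we mean a set $B=\Gamma(Q_1)\setminus\Gamma(Q_2)$,
where $Q_1,Q_2$ lie on the same edge of $\Gamma(P)$ and $Q_2$ is later than $Q_1$ by at most $L/2$.
Its horizontal sections have length at most $L$.
Let $S_L$ be the supremum of $\iint_Bf$ over all bands.
Let $N_L$ be the supremum of $\int_I|w_\pm|\,dx$ over both signs
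and all horizontal segments $I\subset\Gamma(P)$ of length at most $L$.
Both are finite by Lemma \ref{rad}.

The forward $\pm$-characteristics from such a segment stay in the closure of one band.
Thus \eqref{back} gives $N_L\le S_L+\beta(0)N_L$, and hence
\begin{equation}\label{band}
\iint_B|aw|\le\beta(0)N_L\le\frac13S_L
\end{equation}
for every band.
Apply Green's formula to \eqref{sys} on $B\cap\{t\le\tau\}$;
this is justified by mollification in $x$, as $u$ is continuous.
The term on $t=\tau$ tends to zero by Lemma \ref{rad}, and we get
\begin{equation}\label{green}
\frac12\iint_B(f+aw)=u(Q_1)-u(Q_2).
\end{equation}
Consequently $S_L\le4\sup|u|+S_L/3$, that is, $S_L\le6\sup|u|$.
As $L\to\infty$, the bands with $Q_1=P$ exhaust $\Gamma(P)$, so $U(P)\le3\sup|u|$.
Since $S_L\le2U(P)$, \eqref{band} also gives
\begin{equation}\label{third}
\frac12\iint_{\Gamma(P)}|aw|\le\frac13U(P).
\end{equation}

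By \eqref{green}, the function $u(Q)-\frac12\iint_{\Gamma(Q)}(f+aw)$ is constant
on every characteristic, and so it is constant.
The function $u$ tends to this constant uniformly in $\Gamma(P)$ as $t\to\infty$.
Since $f$ is integrable on $\Gamma(P)$, the constant is zero.
Together with \eqref{third}, this proves \eqref{rep}.
\end{proof}

\begin{lemma}\label{pos}
If $u\not\equiv0$, then $u>0$.
After changing each $w_\pm(t,\cdot)$ on a null set, we have
\begin{equation}\label{two}
w_\pm\sim u^{1+1/m},\qquad u\le Ct^{-m},\qquad u=\cR_\mp w_\pm,
\end{equation}
and \eqref{back}, at every point.
\end{lemma}

\begin{proof}
The function $U$ is nonincreasing along forward characteristics.
The characteristic square with opposite vertices $(t,x)$ and $(2t,x)$ has area $t^2/2$,
and $u\ge\frac23U(2t,x)$ on it.
Hence $U(t,x)\ge ct^2U(2t,x)^p$.
For $G(t)=t^m\sup_xU(t,x)$ this gives $G(2t)^p\le CG(t)$.
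Since $G$ is bounded on each interval $(0,\tau]$, taking the supremum there gives $G\le C$.
Thus $U\le Ct^{-m}$, and
$$
\cR_\pm f(t,x)\le C\int_0^\infty\min\{U(t,x),s^{-m}\}^p\,ds\le CU(t,x)^{1+1/m}.
$$
Because $U=\cR_\mp\cR_\pm f$, it follows that $|D_\pm U|\le CU^{1+1/m}$
along every characteristic.
By Gronwall's inequality, a zero of $U$ spreads along both characteristics through it,
and so to the whole half-plane.
Therefore $U>0$ and $|D_\pm U^{-1/m}|\le C$.
This gives the opposite bound
$$
\cR_\pm f(t,x)\ge c\int_0^\infty\bigl(U(t,x)^{-1/m}+Cs\bigr)^{-m-2}ds\ge cU(t,x)^{1+1/m}.
$$

Put $W=U^{1+1/m}$.
By monotonicity, $|h|\le W$ implies $|\cR_\pm(ah)|\le\beta(0)W$.
Regard \eqref{back} as a linear system with $f$ given.
Iteration produces a Borel solution, defined everywhere,
which differs from $\cR_\pm f$ by at most $C\beta(0)W$.
For small $\delta_0$ both components are comparable to $W$.
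This solution is a representative of $(w_+,w_-)$,
since $h\mapsto\cR_\pm(ah)$ is also a contraction for the norm $\sup_t\|h(t)\|_*$.
The last identity in \eqref{two} follows from \eqref{rep} and Fubini's theorem.
\end{proof}

We use these representatives from now on.
The next lemma is linear. It will be applied both to one solution and to a difference of two.

\begin{lemma}\label{mix}
Let $\lambda>0$, $\ell(t)=t-t_0+\lambda$ and
$\Omega=\{(t,x):t\ge t_0,\ |x-x_0|\le\ell(t)\}$.
Let $z_\pm,b_\pm,e_\pm$ be Borel functions on $\Omega$ such that $z_\pm$ are bounded,
$K^{-1}\le\ell b_\pm\le K$, and $|e_\pm|\le E(t)$ with $E\in L^1(t_0,\infty)$.
Suppose that on every $\pm$-characteristic $z_\pm$ is locally absolutely continuous and
\begin{equation}\label{kac}
D_\pm z_\pm=b_\pm(z_\pm-z_\mp)+e_\pm.
\end{equation}
Then there are $\theta\in\R$ and a function $\omega(t)$ such that, in $\Omega$,
$$
|z_\pm-\theta|\le\int_t^\infty E\,ds,\qquad |z_+-z_-|\le\omega(t),\qquad
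\int_{t_0}^\infty\frac{\omega}{\ell}\,dt\le C_K\int_{t_0}^\infty E\,dt.
$$
\end{lemma}

\begin{proof}
In this proof the constants depend only on $K$.
After a translation, $\Omega=\{t\ge\lambda,\ |x|\le t\}$.
Write $x_s=x\pm(s-t)$ and $B(s)=\int_t^sb_\pm(r,x_r)\,dr$. For $\tau\ge t$,
\begin{equation}\label{volt}
z_\pm(t,x)=e^{-B(\tau)}z_\pm(\tau,x_\tau)+\int_t^\tau e^{-B(s)}(b_\pm z_\mp-e_\pm)(s,x_s)\,ds.
\end{equation}
For given bounded values at time $\tau$, this Volterra system has a unique bounded solution.
The solution is nondecreasing in those values and in $-e_\pm$.
Constants solve the system with $e_\pm=0$, and $\int_t^\tau E$ solves it with $e_\pm=-E$.
Hence $z$ differs by at most $\int_t^\tau E$ from the homogeneous solution
with the same values at time $\tau$.
Let $\overline M(t)$ and $\underline M(t)$ be the supremum and the infimum of $z_\pm(t,x)$
over both signs and $|x|\le t$. Then
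\begin{equation}\label{max}
\overline M(t)\le\overline M(\tau)+\int_t^\tau E\,ds,\qquad
\underline M(t)\ge\underline M(\tau)-\int_t^\tau E\,ds.
\end{equation}

Let $y$ be a nonnegative homogeneous solution on the time interval $[t,5t]$.
There $e^{-B}\ge5^{-K}$ and $b_\pm\ge1/(5Kt)$.
In \eqref{volt} we keep only the integral for $y_\pm$, and only the first term for $y_\mp$.
For $t\le t_1<t_2\le5t$ this gives
$$
y_\pm(t_1,x)\ge\frac ct\int_{|\xi-x|\le t_2-t_1}y_\mp(t_2,\xi)\,d\xi.
$$
Use this with $(t_1,t_2)=(t,5t)$ to estimate $y_-(t,x)$,
and with $(t,3t)$ followed by $(3t,5t)$ to estimate $y_+(t,x)$.
For some $c_0\in(0,1)$ we obtain
$$
y_\pm(t,x)\ge\frac{c_0}{2t}\int_{-t}^ty_+(5t,\xi)\,d\xi\qquad(|x|\le t).
$$
We apply this to the homogeneous solutions whose values at time $5t$ are
$z_\pm-\underline M(5t)$ and $\overline M(5t)-z_\pm$.
It follows that $O=\overline M-\underline M$ satisfies
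$$
O(t)\le(1-c_0)O(5t)+2\int_t^{5t}E\,ds.
$$
Since $O$ is bounded, iteration gives
$$
O(t)\le\omega(t):=2\sum_{j=0}^\infty(1-c_0)^j\int_{5^jt}^{5^{j+1}t}E\,ds.
$$
By Fubini's theorem,
$\int_\lambda^\infty\omega\,dt/t\le2c_0^{-1}(\log5)\int_\lambda^\infty E\,dt$.
Finally, by \eqref{max}, $\overline M(t)-\int_t^\infty E$ is nondecreasing
and $\underline M(t)+\int_t^\infty E$ is nonincreasing.
They have the same limit $\theta$ because $\omega(t)\to0$, and the first estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
(i) Put $V=(u/\kappa)^{-1/m}$ and $A_\pm=(m\kappa)^{-1}V^{m+1}w_\pm$.
By Lemma \ref{pos}, $A_\pm\sim1$ and $D_\mp V=A_\pm$ along every $\mp$-characteristic.
In particular $V$ is Lipschitz, with a constant depending only on $p$.
The functions
$$
z_\pm=\pm\log A_\pm,\qquad \Pi=z_+-z_-=\log(A_+A_-)
$$
are bounded by $C$. Since $f/w_\pm=(m+1)/(VA_\pm)$, \eqref{sys} becomes
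\begin{equation}\label{log}
D_\pm z_\pm=\pm\frac{(m+1)A_\mp}V(1-e^{-\Pi})\mp\frac a2\Bigl(1+\frac{A_\mp}{A_\pm}\Bigr).
\end{equation}
This is \eqref{kac} with $b_\pm\sim1/V$ and $E=C\alpha$.

Given $P=(t_0,x_0)$, let $\Omega(P)$ be the region of Lemma \ref{mix} with $\lambda=c_1V(P)$.
We fix $c_1=c_1(p)$ so small that $V\sim V(P)$ on its base.
As $D_\pm V\sim1$, we then have $V\sim\ell$ in $\Omega(P)$.
Lemma \ref{mix} gives, in $\Omega(P)$,
\begin{equation}\label{osc}
|z_\pm-\theta|\le C\beta(t),\qquad|\Pi|\le\omega(t),\qquad
\int_{t_0}^\infty\frac\omega\ell\,dt\le C\beta(0).
\end{equation}
Any two regions $\Omega(P)$ meet at arbitrarily late times, so $\theta$ does not depend on $P$.
Suppose that $\theta\ne0$.
Since $w_+/w_-=\exp(z_++z_-)$, the function $u_x=(w_+-w_-)/2$ has one sign on all of $\R$
when $t$ is large.
But a positive monotone function is not in $L^2(\R)$. Hence $\theta=0$, and
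\begin{equation}\label{Aone}
|A_\pm-1|\le C\beta(t)
\end{equation}
everywhere. This proves (i).

(ii) Let $u(P)=\tilde u(P)$, and mark the quantities belonging to $\tilde u$ with a tilde.
By (i) we may assume that both solutions are positive.
They have the same region $\Omega=\Omega(P)$.
Put $y_\pm=z_\pm-\tilde z_\pm$ and $Y=\max_\pm\sup_\Omega|y_\pm|$.
Then $|A_\pm-\tilde A_\pm|\le CY$ in $\Omega$.
If $(t,x)\in\Omega$, then both $P$ and $(t,x)$ are joined to $(t+\ell(t),x_0)$
by characteristic segments in $\Omega$ of total length at most $C\ell(t)$.
Since $V(P)=\tilde V(P)$, we get $|V-\tilde V|\le CY\ell$ in $\Omega$.
Subtracting the equations \eqref{log}, we have
\begin{align*}
\pm D_\pm y_\pm={}&\frac{(m+1)A_\mp}V(e^{-\tilde\Pi}-e^{-\Pi})\\
&+(m+1)\Bigl(\frac{A_\mp}V-\frac{\tilde A_\mp}{\tilde V}\Bigr)(1-e^{-\tilde\Pi})
-\frac a2\Bigl(\frac{A_\mp}{A_\pm}-\frac{\tilde A_\mp}{\tilde A_\pm}\Bigr).
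\end{align*}
The first term on the right is $b_\pm(y_+-y_-)$ with $b_\pm\sim1/\ell$.
The second line is bounded by $E=CY(\tilde\omega/\ell+\alpha)$.
Thus Lemma \ref{mix} applies to $y$, and its limit is zero by \eqref{Aone}.
Using \eqref{osc} for $\tilde u$, we conclude that $Y\le C\beta(0)Y$.
For small $\delta_0$ this means that $Y=0$, so $u=\tilde u$ in $\Omega$.

The base of $\Omega$ is an interval around $x_0$.
We have therefore shown that the nonempty closed set $\{x:u(t_0,x)=\tilde u(t_0,x)\}$ is open.
So it is $\R$, and the corresponding regions $\Omega$ cover $\{t\ge t_0\}$.
Backward uniqueness gives $u\equiv\tilde u$.
\end{proof}

\section{Proof of Theorem \ref{main}}
We return to the original time variable and fix $T_0$ as in Theorem \ref{rigid}.
Let $u\not\equiv0$ be a global solution. Constants may now depend on $u$.
Solving the linear system \eqref{transport} backward from $T_0$, we obtain
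bounded representatives of $w_\pm$ for which \eqref{transport} holds at every point.
The following lemma carries information back to $t=0$.

\begin{lemma}\label{tail}
Let $\tau\ge T_0$ and $\eta(x)=u(\tau,x)$. For $0\le t\le\tau$ and $x\in\R$,
$$
|u(t,x)-\eta(x)|+|w_+(t,x)|+|w_-(t,x)|\le C_\tau\,\eta(x)^{1+1/m}.
$$
In particular, $u(0,x)/\eta(x)\to1$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
Fix $x$. Let $H(t)$ be the supremum of $|u(s,y)-\eta(x)|+|w_+(s,y)|+|w_-(s,y)|$
over $t\le s\le\tau$, $|y-x|\le s+1$.
The function $V(\tau,\cdot)$ is Lipschitz and bounded away from zero,
so \eqref{two} gives $H(\tau)\le C_\tau\eta(x)^{1+1/m}$.
Since $u$ is bounded and $p>1+1/m$, we have $f\le C\eta(x)^{1+1/m}+C|u-\eta(x)|$.
Hence \eqref{transport} and $u_t=-w$ yield
$$
H(t)\le C_\tau\eta(x)^{1+1/m}+C\int_t^\tau(1+\alpha(s))H(s)\,ds,
$$
and Gronwall's inequality applies.
The last assertion holds because $\eta\in H^1(\R)$ tends to zero at infinity.
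\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(i)}]
Suppose that $u\not\equiv0$ and $\tilde u$ are global, and that the data of $\tilde u$
are $\lambda$ times those of $u$, with $\lambda\ne0$. We must show that $\lambda=1$.

Fix $\tau\ge T_0$.
Lemma \ref{tail} shows that $\tilde\eta(x)/\eta(x)\to\lambda$ as $x\to\infty$.
In particular $\lambda>0$.
The functions $\tilde w_\pm-\lambda w_\pm$ vanish at $t=0$, and they solve \eqref{sys}
with $f$ replaced by $|\tilde u|^p-\lambda|u|^p$.
For large $x$, Lemma \ref{tail} bounds this source by $C_\tau\eta(x)^p$
on the set $\{(t,y):0\le t\le\tau,\ |y-x|\le1+\tau-t\}$.
Gronwall's inequality on this set gives
$$
|(\tilde w_+-\lambda w_+)(\tau,x)|\le C_\tau\eta(x)^p=o\bigl(\eta(x)^{1+1/m}\bigr)
$$
as $x\to\infty$ outside a null set.
Now $w_+=m\kappa^{-1/m}u^{1+1/m}A_+$, and likewise for $\tilde w_+$.
Dividing by $\eta^{1+1/m}$ and using \eqref{Aone}, we obtain
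$$
|\lambda^{1+1/m}-\lambda|\le C(\lambda^{1+1/m}+\lambda)\beta(\tau),
$$
where $C$ is the constant in \eqref{Aone}.
Letting $\tau\to\infty$ gives $\lambda=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(ii)}]
We show that a global solution $u\not\equiv0$ violates each of (a)--(d).

(a) Join $(T_0,0)$ and $(T_0,x)$ to $(T_0+|x|/2,x/2)$ by characteristics.
By \eqref{Aone}, $|V(T_0,x)-V(T_0,0)|\le C\int_0^{|x|}\beta\,dt$. Hence
\begin{equation}\label{lower}
u(T_0,x)\ge c\Lambda(|x|)^{-m}.
\end{equation}
As $u(T_0)\in L^2$, the integral in (a) converges.
This is impossible for $p\ge5$, since $1\le\Lambda(r)\le1+\beta(0)r$.

(b) If $h>0$ is a period of $a$, then $u(t,x+h)$ is another global solution.
Let $x_1$ be a maximum point of $u(T_0,\cdot)$.
Then $u(T_0,x+h)-u(T_0,x)$ has a zero in $[x_1-h,x_1]$.
By Theorem \ref{rigid} (ii), $u$ is periodic in $x$, which contradicts $0<u(T_0)\in L^2$.

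(c) Since $\Lambda(r)=o(r)$, \eqref{lower} and Lemma \ref{tail} give
$|x|^mu_0(x)\to+\infty$ as $|x|\to\infty$.

(d) By \eqref{adj}, $D_\pm g_\pm=ag$. Combining this with \eqref{sys}, we find
\begin{equation}\label{div}
D_+(g_+w_+)+D_-(g_-w_-)=-2gf,\qquad g_+w_++g_-w_-=-2(gu_t-\gamma u_x).
\end{equation}
Integrate the first identity over $\{0\le t\le\tau,\ |x|\le R+t\}$.
The term on $t=\tau$ is $O(\tau^{-m})$ by \eqref{two}. Letting $\tau\to\infty$, we get
$$
J_R=-\iint_{|x|\le R+t}gf+\sum_\pm\int_0^\infty(g_\pm w_\pm)(t,\mp(R+t))\,dt.
$$
The last sum tends to zero as $R\to\infty$.
For the part $t\le T_0$ this follows from Lemma \ref{tail}.
For the rest it follows from $w_\pm>0$ and
$\int_{T_0}^\infty w_\pm(t,\mp(R+t))\,dt=u(T_0,\mp(R+T_0))$.
If $g\ge0$, then $J_R\to-\iint gf$ by monotone convergence.
This limit lies in $[-\infty,0)$, because $gf>0$ for large $t$.
\end{proof}

Let us check that (d) contains the theorem of \cite{W}.
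The positive $C^2$ function $g$ of \cite[Lemma 1.1]{W} solves $g_{tt}-g_{xx}-(ag)_t=0$,
with $g-1=O((1+t)^{1-k})$ and $|g_t|+|g_x|=O((1+t)^{-k})$.
Set $\gamma=\int_t^\infty g_x(s,x)\,ds$.
The distribution $g_t+\gamma_x-ag$ is independent of $t$ and tends to zero as $t\to\infty$,
so it vanishes.
Hence $D_\pm(g\pm\gamma)=ag$, and $g\pm\gamma$ is the solution of \eqref{adj}.
An integration by parts shows that the integral in \eqref{SW} equals $J_R+o(1)$.

\section{Proof of Theorem \ref{sharp}}
(i) We take $\alpha(t)=K(1+t)^{-k}$.
As $r\to\infty$, $\Lambda(r)=O(r^{2-k})$ if $k<2$, and $\Lambda(r)=O(\log r)$ if $k\ge2$.
So condition (a) of Theorem \ref{main} holds whenever $4(2-k)\le p-1$, that is, $p\ge9-4k$.

(ii) Since $1<p<9-4k$, the number $\nu=2-k$ satisfies $0<\nu<1$ and $2m\nu>1$.
For $L\ge1$ and $0<\sigma\le1/2$ we define
$$
s=t+L,\qquad r=\sqrt{s^2+x^2},\qquad h=\sigma(s+r)^\nu,\qquad V=s+h,\qquad u=\kappa V^{-m}.
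$$
Write $\Box=\partial_t^2-\partial_x^2$. We have $u_t=-m\kappa V^{-m-1}V_t$ and
$$
\Box u-u^p=m\kappa V^{-m-1}\Bigl\{(m+1)\frac{V_t^2-V_x^2-1}V-\Box V\Bigr\}.
$$
Thus $u$ solves the equation in \eqref{eq} with
\begin{equation}\label{example}
a=\frac1{1+h_t}\Bigl\{(m+1)\frac{2h_t+h_t^2-h_x^2}V-\Box h\Bigr\}.
\end{equation}

We first check that $a>0$.
The function $\rho=s+r$ satisfies $\rho_t\ge1\ge|\rho_x|$ and $\Box\rho=(x^2-s^2)/r^3\le1/r$.
Hence $h_t>0$, $h_t\ge|h_x|$, and
$$
\Box h=\sigma\nu\rho^{\nu-1}\Box\rho-\sigma\nu(1-\nu)\rho^{\nu-2}(\rho_t^2-\rho_x^2)\le h_t/r.
$$
Also $V\le s+\sigma\rho\le2r$.
So the expression in braces in \eqref{example} is at least $mh_t/r>0$.

Next, $h$ is smooth and homogeneous of degree $\nu$ on $\{(s,x)\ne0:s\ge0\}$.
Its derivatives of order $j\ge1$ are therefore bounded by
$C_j\sigma r^{\nu-j}\le C_j\sigma s^{\nu-j}$.
Since $V\ge s\ge1$, the derivatives of order $j\ge0$ of $1/V$ and of $1/(1+h_t)$
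are bounded by $C_js^{-1-j}$ and $C_js^{-j}$, respectively. It follows that
$$
|\partial_t^i\partial_x^ja|\le C_{ij}\,\sigma(t+L)^{-k-i-j}\qquad(i,j\ge0),
$$
with $C_{ij}$ independent of $\sigma$ and $L$.
We fix $\sigma$ so small that \eqref{AW} holds.

Finally, $u$ and its derivatives of order at most two are bounded by $C(L+\sigma|x|^\nu)^{-m}$.
This function belongs to $L^2(\R)$ because $2m\nu>1$, and its norm tends to zero as $L\to\infty$.
Hence $u\in X(\infty)$, and the data have norm at most $\delta$ for large $L$. \qed

\section{Proof of Theorem \ref{slow}}
Suppose that $u$ is global and that its data are supported in $[-2R,2R]$.
We use the coordinates $(s,y)$ defined by $t=s+y$, $x=s-y$.
With $b=a/2$, the equation is
$$
u_{sy}+b(u_s+u_y)=|u|^p,
$$
and $u=0$ for $y\le-R$.
We claim that $u=0$ for $s\ge R$.
By the symmetry $x\mapsto-x$, we then also have $u=0$ for $y\ge R$, and so for $t\ge2R$.
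By backward uniqueness the data vanish, which proves the theorem.

If the claim fails, there is a largest $y_0\ge-R$ such that $u=0$ for $s\ge R$, $y\le y_0$.
For $0<d\le1$ put
$$
H(s)=\Bigl(\int_{y_0}^{y_0+d}|u(s,y)|^p\,dy\Bigr)^{1/p}\qquad(s\ge R).
$$
The constants below do not depend on $d$.

We begin with an upper bound for $H$.
Let $\psi=\phi_1(s/L)\phi_2(y-y_0)$, where $\phi_1,\phi_2$ are $2q$-th powers of smooth cut-off functions,
$\phi_1=1$ on $[1,2]$, $\operatorname{supp}\phi_1\subset[1/2,3]$, and $\phi_2=1$ on $[0,1]$.
For large $L$, the assumption on $a$ gives $|\psi_{sy}|+|(a\psi)_t|\le CL^{-1}\psi^{1/p}$. Hence
$$
\iint\psi|u|^p=\iint u\{\psi_{sy}-(a\psi)_t\}\le CL^{-1+1/q}\Bigl(\iint\psi|u|^p\Bigr)^{1/p}.
$$
From this and H\"older's inequality we obtain
\begin{equation}\label{upperH}
\int_L^{2L}H^p\,ds\le CL^{1-p/(p-1)},\qquad\int_L^{2L}H^{p-1}\,ds\le C.
\end{equation}

For a lower bound, we observe that $z=u_s+bu$ satisfies
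$$
z_y+bz=|u|^p+(b^2+b_y)u,
$$
and that $z=0$ for $s>R$, $y<y_0$.
Integration in $y$ gives $|z|\le C(H^p+H/s)$ a.e.\ in $\{s\ge R,\ y_0\le y\le y_0+d\}$.
Choose $\nu$ with $\max\{\mu/2,0\}<\nu<1/(p-1)$.
Then choose $s_0\ge R$ so large that \eqref{upperH} holds for $L\ge s_0$,
and that $b\le\nu/s$ for $s\ge s_0$, $y_0\le y\le y_0+1$.
Since $u_s=z-bu$, for a.e.\ $s\ge s_0$ we have
\begin{equation}\label{lowerH}
(H^p)'\ge-p\Bigl\{\frac\nu s+Cd^{1/p}\Bigl(H^{p-1}+\frac1s\Bigr)\Bigr\}H^p.
\end{equation}
By the second estimate in \eqref{upperH} and Gronwall's inequality,
$$
H(s)\ge cH(s_1)(s/s_1)^{-\nu-Cd^{1/p}}\qquad(s\ge s_1\ge s_0).
$$
Fix $d$ so small that $\nu+Cd^{1/p}<1/(p-1)$.
Letting $L\to\infty$ in the first estimate in \eqref{upperH},
we see that $H(s_1)=0$ for all $s_1\ge s_0$.
On $[R,s_0]$, the computation leading to \eqref{lowerH} gives $(H^p)'\ge-CH^p$.
So $H$ vanishes there as well, and this contradicts the maximality of $y_0$. \qed

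\section{Estimates of the Lifespan}
Let $T_\varepsilon$ be the maximal existence time for the data $\varepsilon(u_0,u_1)$.
Under \eqref{AW} and \eqref{SW}, Wakasugi \cite{W} proved that
$T_\varepsilon\le C\varepsilon^{-p(p-1)/(p+1)}$.
For integrable data we can find the exact order.
It is the one known for $a=0$ \cite{Zh}.
The same upper bound was obtained in \cite{LT} for $a=\mu(1+t)^{-k}$
and nonnegative compactly supported data with $\int u_1\,dx>0$.

\begin{proposition}\label{life}
Let $1<p<\infty$ and assume \eqref{A}.
Let $(u_0,u_1)\in H^1(\R)\times L^2(\R)$ satisfy $u_0,u_0',u_1\in L^1(\R)$
and $J:=\lim_{R\to\infty}J_R>0$.
Then $T_\varepsilon\sim\varepsilon^{-(p-1)/2}$ for all small $\varepsilon>0$.
\end{proposition}

\begin{proof}
On compact subintervals of $[0,T_\varepsilon)$, $f$ is bounded by a multiple of $|u|$.
So \eqref{transport} and Gronwall's inequality show that $u$ and $w_\pm$
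are continuous in $t$ with values in $L^1$.
Let $N(t)=\max_\pm\sup_{s\le t}\|w_\pm(s)\|_{L^1}$.
Then $\|u(t)\|_{L^\infty}\le N(t)$ and $\|u(t)\|_{L^1}\le C\varepsilon+tN(t)$.
Using \eqref{transport} again, we get
$$
N(t)\le e^{\beta(0)}\bigl\{C\varepsilon+tN(t)^{p-1}(C\varepsilon+tN(t))\bigr\}.
$$
By continuity, $N(t)\le C\varepsilon$ as long as $t<T_\varepsilon$ and $t\le c\varepsilon^{-(p-1)/2}$.
A bounded solution does not blow up, by the energy inequality.
This proves the lower bound.

Let $v$ solve the linear equation with data $(u_0,u_1)$.
Then $\|D_\pm v(t)\|_{L^1}\le N_0$ for some $N_0$ and all $t$.
By \eqref{div} with $f=0$, we have $\int(gv_t-\gamma v_x)\,dx=J$ for all $t$,
and so $\int v_t\,dx\to J$ as $t\to\infty$.
Fix $T_1$ such that
$$
\int v_t(T_1,x)\,dx>\frac34J,\qquad\beta(T_1)\le\min\Bigl\{\frac14,\frac J{16N_0}\Bigr\}.
$$
The first part of the proof and \eqref{transport} give
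$\|u(T_1)\|_{L^1}=O(\varepsilon)$ and $\|D_\pm(u-\varepsilon v)(T_1)\|_{L^1}=O(\varepsilon^p)$.

Let $\chi$ be the $2q$-th power of a smooth nonincreasing function
which equals $1$ on $(-\infty,1/2]$ and $0$ on $[1,\infty)$.
For $0<L<T_\varepsilon-T_1$ put
$$
\psi=\chi\Bigl(\frac{t-T_1+x}L\Bigr)\chi\Bigl(\frac{t-T_1-x}L\Bigr),\qquad
I=\iint_{t\ge T_1}\psi f.
$$
Since $D_\pm\psi\le0$, the argument for \eqref{NS} gives
$\int\psi|w_\pm|\,dx\le2(2N_0\varepsilon+I)$ for $t\ge T_1$ and small $\varepsilon$.
Moreover $|\Box\psi|\le CL^{-2}\psi^{1/p}$.
Testing the equation with $\psi$ and applying Young's inequality, we obtain
$$
I+\int(\psi u_t-\psi_tu)(T_1,x)\,dx\le\frac12I+CL^{-m}+2\beta(T_1)(2N_0\varepsilon+I).
$$
There is $L_0$, independent of $\varepsilon$, such that the integral on the left
is at least $J\varepsilon/2$ for $L\ge L_0$ and small $\varepsilon$.
By the choice of $T_1$, we then have $J\varepsilon/4\le CL^{-m}$
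whenever $L_0\le L<T_\varepsilon-T_1$.
Since $1/m=(p-1)/2$, the upper bound follows.
\end{proof}

\end{document}
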